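# The intrinsic fundamental group of matrix algebras and diagonal algebras of every size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the intrinsic fundamental group, in the sense of Cibils, Redondo and Solotar, of $M_n(k)$ and of $k^n$, for every $n$ and every algebraically closed field $k$. The group $\pi_1(M_n(k))$ is finite abelian, with one factor of prime order for each "rigid" simple twisted group algebra of dimension $n^2$. We evaluate it explicitly for all cube-free $n$ and on a set of integers of density one. Over $\mathbb C$ it is nontrivial whenever $n=p^a$ with $a\ge3$. The group $\pi_1(k^n)$ has one of four isomorphism types, read off from the binary expansion of $n$. Earlier computations covered $M_p(k)$ for $p$ prime and $k^n$ for $n\le 5$. They omitted the automorphisms of gradings, and our results correct them.

## 1. Introduction

Throughout, $k$ is an algebraically closed field and $p$ is a prime.

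A grading $X:\Lambda=\bigoplus_{g\in\Gamma_X}X^g$ of a $k$-algebra is *connected* if its support generates the group $\Gamma_X$. A *morphism* $\mu:X\to Y$ of connected gradings is a homomorphism $\mu:\Gamma_X\to\Gamma_Y$ for which some algebra automorphism $J$ satisfies $J(X^g)\subseteq Y^{\mu(g)}$ for all $g$. Such a $\mu$ is surjective. The intrinsic fundamental group is the group of *coherent families*

$$\pi_1(\Lambda)=\{(\gamma_X)_X:\ \gamma_X\in\Gamma_X,\ \ \mu(\gamma_X)=\gamma_Y\text{ for every morphism }\mu:X\to Y\}.$$

By [CRS3, Definition 8 and §4], this is the automorphism group of the fibre functor on Galois coverings, which is the definition in [CRS1, CRS2].

### Previous results

The main computation of Cibils, Redondo and Solotar [CRS1, §4] states that $\pi_1(M_p(k))\cong F_{p-1}\times C_p$ in characteristic zero. They also treat $k^n$ for $n\le4$ and leave general $n$ open.

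The maximal gradings of $M_n(\mathbb C)$ are known in terms of groups of central type [BZ, EK, GS1]. Ginosar and Schnabel [GS2] described their quotients, revised the computation for $\mathbb C^4$ and added $\mathbb C^5$. They list $M_p(\mathbb C)$ as the only matrix algebras whose fundamental group had been computed. I know of no later computation.

These computations form a pull-back of the maximal gradings over their common quotients. But a coherent family must also be fixed by every automorphism of each grading. This is observed in [CRS3, Proposition 10], although it is not applied to matrix algebras there. It changes the answer: **the formula $F_{p-1}\times C_p$ is incorrect for the group defined in [CRS1], and in fact $\pi_1(M_p(k))=1$.** Section 2 exhibits the missing condition.

### New results

A *nondegenerate pair of degree $n$* is a finite group $G$ with a class $\alpha\in H^2(G,k^*)$ such that the twisted group algebra $k^\alpha G$ is isomorphic to $M_n(k)$. The group $G$ is then said to be of central type. An isomorphism of pairs is a group isomorphism matching the classes.

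Call the pair **rigid** if $G$ has a unique minimal normal subgroup $Z$, and every automorphism of $(G,\alpha)$ fixes $Z$ pointwise. Inner automorphisms preserve $\alpha$, so $Z$ is then central of prime order. Let $r_p(n)$ be the number of isomorphism classes of rigid pairs of degree $n$ with $|Z|=p$.

**Theorem A.** For every $n\ge1$,
$$\pi_1(M_n(k))\cong\prod_{p\mid n}C_p^{\,r_p(n)}.$$
This finite group is trivial if $\operatorname{char}k$ divides $n$. Otherwise it is isomorphic to $\pi_1(M_n(\mathbb C))$.

**Theorem B.** Let $k=\mathbb C$.

1. Write $n=p^am$ with $p\nmid m$. If $r_p(n)>0$, then either $n=p^2$, or $a\ge3$ and $m<p^{2a-2}$. Consequently $\pi_1(M_n(\mathbb C))=1$ for all but $O(x^{4/5})$ of the integers $n\le x$.
2. If $n$ is cube-free, then
$$\pi_1(M_n(\mathbb C))\cong\begin{cases}C_p&\text{if }n=p^2\text{ with }p\text{ odd and }p\not\equiv1\pmod 5,\\ 1&\text{otherwise.}\end{cases}$$
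3. For every $p$ and every $a\ge3$, the group $\pi_1(M_{p^a}(\mathbb C))$ is a nontrivial elementary abelian $p$-group.
4. We have $\sum_p r_p(n)\le\exp(O((\log n)^3))$. The exponent $3$ is sharp: there is $c>0$ such that, for each odd $m$, we have $r_2(2^am)\ge2^{ca^3}$ for all sufficiently large $a$.

Thus the first nontrivial case is $n=8$. For $n=9,25,49,121$ the groups are $C_3,C_5,C_7,1$. For arbitrary $n$ the exponents $r_p(n)$ are finite counts, for which I do not claim a closed formula.

**Theorem C.** Let $s$ be the number of ones in the binary expansion of $\lfloor n/2\rfloor$. If $\operatorname{char}k\ne2$, then
$$\pi_1(k^n)\cong\begin{cases}1&s=0,\\ C_2&s=1,\\ C_2*C_2&s=2,\\ F_\infty*C_2*C_2*\cdots&s\ge3.\end{cases}$$
In the last case the free rank and the number of factors $C_2$ are both countably infinite. If $\operatorname{char}k=2$, then $\pi_1(k^n)=1$.

Theorem C confirms the value $\pi_1(k^2)=C_2$ of [CRS1]. It replaces the published values for $n=3,4,5$ by $C_2$.

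## 2. The missing condition

The covering attached to $X$ has object set $\Gamma_X$, and its morphisms from $g$ to $g'$ form the space $X^{g'^{-1}g}$. In [CRS1, §2], a morphism of coverings is a pair $(H,J)$, where $H$ is a functor lying over an automorphism $J$ of $\Lambda$.

On objects these functors are exactly the maps $g\mapsto h\mu(g)$, with $h\in\Gamma_Y$ and $\mu:X\to Y$ a morphism of gradings. An automorphism of the fibre functor consists of right translations $g\mapsto g\gamma_X$. Its naturality says precisely that $\mu(\gamma_X)=\gamma_Y$.

Now grade $M_2(k)$ by $\mathbb Z$, with $\deg E_{21}=1$ and $\deg E_{12}=-1$. Let $J$ be conjugation by $E_{12}+E_{21}$, and let $H(i)=-i$. Then $(H,J)$ is an automorphism of the covering. Translation by $\gamma$ commutes with $H$ only if $\gamma=0$. So the families constructed in [CRS1] with nonzero component in $\mathbb Z$ are not natural.

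**Remark.** Allowing only $J=\mathrm{id}$ does not restore the formula, because the resulting group is uncountable for $n\ge2$.

Indeed, each of the infinitely many decompositions of $k^n$ into lines gives a grading by $F_{n-1}$ with no proper refinement. The normal closures of the finitely many elements $g^{-1}h$, for $g\ne h$ in its support, intersect nontrivially. This intersection dies in every proper coarsening.

Choose an element of it independently for each decomposition. Transport it to the gradings with the same homogeneous subspaces, and put $1$ on all other gradings. This family is coherent for all morphisms with $J=\mathrm{id}$.

## 3. Proof of Theorem A

We use the graded Wedderburn theorem [EK, §2.1]; see also [BZ]. For any grading $X$ of $M_n(k)$, there are a finite subgroup $G\le\Gamma_X$, elements $g_1,\dots,g_r\in\Gamma_X$, and an isomorphism
$$M_n(k)\cong M_r(k)\otimes k^\alpha G,\qquad \deg(E_{ij}\otimes u_g)=g_igg_j^{-1}.$$
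Here $(u_g)$ is the usual basis of $k^\alpha G$.

We have $r=1$ if and only if $\dim X^1=1$. In that case we call $X$ a *division grading*. Connected division gradings and their isomorphisms correspond to nondegenerate pairs of degree $n$ and their isomorphisms.

**Lemma 1.** If $\gamma$ is coherent and $\dim X^1>1$, then $\gamma_X=1$.

*Proof.* Here $r\ge2$. Put $P=G*F(y_1,\dots,y_r)$. Define a connected grading $\tilde X$ by
$$\deg(E_{ij}\otimes u_g)=y_igy_j^{-1},$$
with group $\tilde\Gamma\le P$ generated by these degrees. The substitution $y_i\mapsto g_i$ gives a morphism $\tilde X\to X$.

Let $\tau$ be the automorphism of $P$ that fixes $G$ and permutes the $y_i$ cyclically. It restricts to an automorphism of $\tilde X$, implemented by a permutation matrix. By the normal form in a free product, the fixed subgroup of $\tau$ is $G$. Hence $\gamma_{\tilde X}\in G\cap\tilde\Gamma$.

The map $P\to G*\langle y\rangle$ sending every $y_i$ to $y$ is the identity on $G$ and sends $\tilde\Gamma$ into $yGy^{-1}$. Since $G\cap yGy^{-1}=1$, we get $G\cap\tilde\Gamma=1$. So $\gamma_{\tilde X}=1$, and therefore $\gamma_X=1$. ∎

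Let $\gamma$ be coherent, and let $X$ be the division grading of a pair $(G,\alpha)$. For $1\ne N\trianglelefteq G$, the quotient grading by $G/N$ has identity component of dimension $|N|>1$. By Lemma 1, $\gamma_X\in N$.

Thus $\gamma_X$ lies in every nontrivial normal subgroup. It is also fixed by $\operatorname{Aut}(G,\alpha)$, and in particular it is central. If $\gamma_X\ne1$, it therefore generates the unique minimal normal subgroup, and the pair is rigid.

Conversely, choose one rigid pair in each isomorphism class and an element of its subgroup $Z$. Transport that element to all isomorphic gradings. By rigidity, the result does not depend on the isomorphism used. Put $\gamma_X=1$ for every other $X$.

To check coherence, let $\mu:X\to Y$ be a morphism. If $\mu$ is bijective, the condition holds by construction. Otherwise we use
$$\dim Y^1=\sum_{g\in\ker\mu}\dim X^g.$$
If $X$ is not a division grading, then neither is $Y$, and $\gamma_X$ and $\gamma_Y$ are both trivial. If $X$ is a division grading, then $\dim Y^1=|\ker\mu|>1$ and $\gamma_X\in\ker\mu$, so $\mu(\gamma_X)=1=\gamma_Y$. This proves the product formula.

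It remains to treat characteristic $q>0$. Suppose that $q\mid n$ and $k^\alpha G\cong M_n(k)$. Since $k^*$ is uniquely $q$-divisible, $\alpha$ is trivial on a Sylow $q$-subgroup $Q$. The module $k^n$ is a summand of $k^\alpha G$, so it is projective, hence free, over $kQ$. Thus $|Q|$ divides $n$, which contradicts $|G|=n^2$. So there are no nondegenerate pairs of degree $n$.

For commuting $g,h\in G$, define the scalar
$$\langle g,h\rangle=u_gu_hu_g^{-1}u_h^{-1}.$$
It depends only on $\alpha$ and is invariant under simultaneous conjugation. The map $\langle\,\cdot\,,h\rangle$ is a character of $C_G(h)$ that is trivial on $h$.

If $|G|$ is invertible in $k$, then $k^\alpha G$ is semisimple. By the standard description of its centre, it is simple if and only if

> **(ND)** for every $h\ne1$, the character $\langle\,\cdot\,,h\rangle$ of $C_G(h)$ is nontrivial.

Suppose now that $q\nmid n$, and embed the group $\mu_\infty(k)$ of roots of unity in $\mathbb C^*$. The quotients of $k^*$ and $\mathbb C^*$ by $\mu_\infty(k)$ are uniquely $n$-divisible. So for $|G|=n^2$,
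$$H^2(G,k^*)\cong H^2(G,\mu_\infty(k))\cong H^2(G,\mathbb C^*).$$
These isomorphisms respect the action of $\operatorname{Aut}G$ and condition (ND). Theorem A follows. ∎

## 4. Restrictions on rigid pairs

In Sections 4–7 we take $k=\mathbb C$. We use three published results.

- Groups of central type are solvable (Howlett–Isaacs [HI]).
- A nondegenerate class restricts to a nondegenerate class on each Sylow subgroup (DeMeyer–Janusz [DJ]).
- If $V\ne1$ is a finite group and $K\le\operatorname{Aut}V$ has order coprime to $|V|$, then $|K|<|V|^2$ (Pálfy–Pyber [PP]).

**Proof of Theorem B(1).** Let $(G,\alpha)$ be rigid of degree $p^am$, with $Z=\langle z\rangle$ of order $p$. By (ND), the kernel $H$ of $\langle\,\cdot\,,z\rangle$ has index $p$. It contains $Z$.

First, $H/Z$ is of central type; this is a case of the reduction in [BGM]. Normalize $u_z^p=1$ and put $e=\frac1p\sum_iu_z^i$. Then $eu_ge=0$ for $g\notin H$, while $e$ commutes with $u_g$ for $g\in H$. So the simple algebra $e(\mathbb C^\alpha G)e$ is a twisted group algebra of $H/Z$.

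Every nontrivial normal subgroup of $G$ contains $Z$, so the Fitting subgroup $N$ is a $p$-group. Since $G$ is solvable, $C_G(N)\le N$, and $G$ has a Hall subgroup $K$ of order $m^2$.

The group $K$ lies in $H$ and acts faithfully on $N$. It acts trivially on $Z$ and on $N/(N\cap H)$. By coprime action, it acts faithfully on
$$V=(N\cap H)/Z,\qquad |V|\le p^{2a-2}.$$

If $a=1$, then $K=1$. So $G$ has order $p^2$ and a unique minimal normal subgroup. It is therefore cyclic, contrary to (ND).

Suppose that $a=2$ and $m>1$, and let $Q\ne1$ be a Sylow subgroup of $K$. It is of central type. By (ND) it is neither cyclic nor generalized quaternion, since those groups contain an element generating its own centralizer.

As $Q$ acts faithfully on $V$, the group $V$ is not cyclic. So $V\cong C_p^2$ is a Sylow subgroup of $H/Z$, and it carries a nondegenerate alternating pairing invariant under $Q$. Thus $Q$ embeds in $SL_2(p)$. But the Sylow subgroups of $SL_2(p)$ for primes other than $p$ are cyclic or generalized quaternion, a contradiction. So $a=2$ forces $m=1$.

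If $a\ge3$ and $m>1$, then $m^2=|K|<|V|^2$, so $m<p^{2a-2}$.

Finally, let $q$ run over the prime powers $p^a$ with $a\ge3$. The number of $n\le x$ with nontrivial $\pi_1$ is at most
$$\sqrt x+\sum_q\min(q^2,x/q)\le\sqrt x+x^{4/5}\sum_qq^{-2/5}=O(x^{4/5}).\qquad∎$$

Our constructions use the following observation.

**Lemma 2.** Let $B$ be a twisted group algebra of $H$ that is a product of $d$ matrix algebras. Let $\sigma$ be an automorphism of $B$ with $\sigma^d=1$. Suppose that $\sigma$ permutes the homogeneous components, and permutes the $d$ factors transitively. Then $B\rtimes_\sigma C_d$ is a simple twisted group algebra of $H\rtimes C_d$.

*Proof.* Let $u$ generate $C_d$, and let $e$ be the unit of one factor. The elements $u^ieu^{-j}$ form a complete system of matrix units, and the corner $e(B\rtimes C_d)e=eB$ is simple. ∎

## 5. Rigid pairs for odd prime powers

Let $p$ be odd, $a\ge2$ and $h=2a-2$. Let $\zeta$ be a primitive $p$-th root of unity, and put
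$$\mathcal O=\mathbb Z[\zeta],\qquad \varpi=\zeta-1,\qquad A=\mathcal O/\varpi^{h+1}\mathcal O,\qquad A_i=\varpi^iA.$$
Write $v_i$ for the image of $\varpi^i$ in $A$. Put $z=v_h$ and $Z=A_h$. The group $\mathbb T=\mathbb Z[1/p]/\mathbb Z$ is uniquely $2$-divisible. For $x\in\mathbb T$ write $\mathbf e(x)=\exp(2\pi ix)$.

### Three alternating forms

Define
$$\beta_0(u,v)=\operatorname{Tr}_{\mathbb Q(\zeta)/\mathbb Q}\big((\zeta-\zeta^{-1})^{-(h+p-2)}u\bar v\big)\in\mathbb T.$$
This form is $\zeta$-invariant. It is alternating because $h+p-2$ is odd. The different of $\mathcal O$ is $\varpi^{p-2}\mathcal O$, so $\beta_0$ is defined on $A$, and $\beta_0(A_i,A_j)=0$ exactly when $i+j\ge h$.

Next we define two $\mathbb F_p$-valued forms $\eta$ and $\theta$. If $a=2$ or $p\in\{3,5\}$, put $\eta=\theta=0$. Otherwise let $d=1$ for $a=3$ and $d=3$ for $a\ge4$, and put
$$\eta(\zeta^r,\zeta^s)=(r-s)^d,\qquad\theta(\zeta^r,\zeta^s)=\tfrac12(r+s)(r-s)^d.$$
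These polynomials have degree less than $p-1$, so their sums over either variable in $\mathbb F_p$ vanish. They therefore define alternating bilinear forms on $\mathcal O$.

Multiplication by $\varpi$ acts as a finite difference. Hence $\eta$ vanishes on $\varpi^i\mathcal O\times\varpi^j\mathcal O$ for $i+j>d$, and $\theta$ does so for $i+j>d+1$. Also $\eta(\varpi^d,1)=d!\ne0$. Note that $d+1<h-1$.

In all cases, then, $\eta$ and $\theta$ are forms on $A$ that vanish on $A_i\times A_j$ for $i+j\ge h-1$. They satisfy
$$\eta(\zeta u,\zeta v)=\eta(u,v),\qquad\theta(\zeta u,\zeta v)=\theta(u,v)+\eta(u,v).\tag{1}$$

Put $\beta=\beta_0+\theta/p$. This form vanishes on $A_i\times A_j$ for $i+j\ge h$. For $i<h$, it pairs every element of $A_i\setminus A_{i+1}$ nontrivially with $v_{h-1-i}$. Thus $\beta$ is nondegenerate on $A/Z$.

### The pair

Let $H$ be the set $A$ with the group law
$$u*v=u+v+\tfrac12\eta(u,v)z.$$
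Let $B$ be the twisted group algebra of $H$ with basis $(x_u)$ and product
$$x_ux_v=\mathbf e(\tfrac12\beta(u,v))\,x_{u*v}.$$
Choose an additive map $\lambda:A\to\mathbb T$ with $\lambda(z)=1/p$, and set
$$\sigma(x_u)=\mathbf e(\lambda(u))\,x_{\zeta u}.$$
By (1), both $\sigma(x_u)\sigma(x_v)$ and $\sigma(x_ux_v)$ equal
$$\mathbf e\big(\lambda(u)+\lambda(v)+\tfrac12\beta(u,v)+\tfrac12(\eta(u,v)/p)\big)\,x_{\zeta(u*v)}.$$
So $\sigma$ is an automorphism. It satisfies $\sigma^p=1$, because $1+\zeta+\dots+\zeta^{p-1}=0$.

The element $x_z$ is central, $x_z^p=1$, and $\sigma(x_z)=\mathbf e(1/p)x_z$. So $\sigma$ permutes transitively the $p$ factors $B/(x_z-\omega)$, where $\omega^p=1$. The factor with $\omega=1$ is a twisted group algebra of $A/Z$ with pairing $\mathbf e(\beta)$, so it is simple.

Lemma 2 now gives a nondegenerate pair $(G,\alpha)$ of degree $p^a$. Here $G=H\rtimes\langle c\rangle$, and $c$ acts as multiplication by $\zeta$.

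### Its automorphisms

For $u,v\in H$ we have
$$[u,v]=\eta(u,v)z,\qquad[c,u]\equiv\varpi u\pmod Z.$$
The congruence is an equality for $u\in A_{h-1}$. It follows that $G>A_1>\dots>A_h>1$ is the lower central series. The subgroup $H=C_G(A_{h-1})$ is therefore characteristic. The centre of $G$ consists of the $\zeta$-fixed elements of $H$, so it is $Z$. Hence $Z$ is the unique minimal normal subgroup.

Let $\phi\in\operatorname{Aut}G$ act on $G/H$ by $t\in\mathbb F_p^*$ and on $H/A_1$ by $\epsilon\in\mathbb F_p^*$. Taking repeated commutators with $c$ shows that it acts on $A_i/A_{i+1}$ by $\epsilon t^i$, for $0\le i\le h$. Therefore
$$\langle\phi c,\phi z\rangle=\langle c,z\rangle^{\epsilon t^{h+1}},\qquad\langle\phi v_0,\phi v_{h-1}\rangle=\langle v_0,v_{h-1}\rangle^{\epsilon^2t^{h-1}}.\tag{2}$$
Both $\langle c,z\rangle$ and $\langle v_0,v_{h-1}\rangle$ have order $p$. If $\phi$ preserves $\alpha$, both exponents in (2) equal $1$. This is equivalent to
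$$\epsilon=t^2,\qquad t^{2a+1}=1.\tag{3}$$
Such a $\phi$ acts on $Z$ by $\epsilon t^h=t^{-1}$.

**Proof of Theorem B(3) for odd $p$.** Let $a\ge3$, and let $\phi$ preserve $\alpha$. We show that $t=1$, so that the pair is rigid.

If $p\in\{3,5\}$, then $t^4=1$, and (3) gives $t=1$.

If $p\ge7$, apply $\phi$ to the relation $[v_d,v_0]=d!\,z$. This gives $\epsilon^2t^d=\epsilon t^h$, which together with (3) gives $t^{d+5}=1$. For $a=3$ we obtain $t^6=t^7=1$. For $a\ge4$ we obtain $t^8=t^{2a+1}=1$. In both cases $t=1$. ∎

## 6. Cube-free degrees

By Theorem B(1), proving B(2) amounts to counting the rigid pairs $(G,\alpha)$ with $|G|=p^4$. The groups of central type of this order were classified by Schnabel [Sch]. We also need the classes and their stabilizers, so we argue directly.

**The group.** The centre $Z$ of $G$ is cyclic, so the pairing is trivial on it. By (ND), $Z$ embeds in $\operatorname{Hom}(G/Z,\mathbb C^*)$. In particular $G$ is nonabelian. If $|Z|=p^2$, then $G/Z\cong C_p^2$, and no such embedding exists. Hence $Z=\langle z\rangle$ has order $p$.

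Like every group of order $p^4$, the group $G$ has an abelian subgroup $A$ of index $p$. For $g\notin A$ we have $C_A(g)=Z$. Thus $g^p\in Z$ and $C_G(g)=\langle g\rangle Z$. Condition (ND) forces $\langle g,z\rangle\ne1$, and therefore $g^p=1$.

It follows that $\ker\langle\,\cdot\,,z\rangle=A$. Each $u\in A\setminus Z$ has centralizer $A$. So by (ND), the radical of the pairing on $A$ is exactly $Z$.

Fix $c\notin A$. Since $(uc)^p=1$ for all $u\in A$, the operator $1+c+\dots+c^{p-1}$ annihilates $A$. Thus $A$ is a $\mathbb Z[\zeta]$-module of order $p^3$, on which $\zeta-1$ has a kernel of order $p$. Hence $A\cong\mathbb Z[\zeta]/(\zeta-1)^3$.

For $p=2$ this group is cyclic, so its pairing is trivial, a contradiction. Thus $r_2(4)=0$. For odd $p$, the group $G$ is the group of Section 5 with $a=2$, which does have a nondegenerate class.

**The classes.** By the above, every nondegenerate class on $G$ gives two primitive $p$-th roots of unity, $\langle c,z\rangle$ and $\langle v_0,v_1\rangle$. They transform under $\operatorname{Aut}G$ as in (2), with $h=2$.

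These two numbers determine the class. Indeed, the quotient of two classes with the same numbers has trivial pairing on $A$ and satisfies $\langle c,z\rangle=1$. In its twisted group algebra we can therefore choose a basis with $u_vu_w=u_{v+w}$ for $v,w\in A$, and with $u_c^p=1$. Then
$$u_cu_vu_c^{-1}=\chi(v)u_{\zeta v}$$
for a character $\chi$ of $A$ that is trivial on $Z=\ker\varpi$. Write $\chi(v)=\nu(\varpi v)$ for a character $\nu$ of $A$. Replacing $u_v$ by $\nu(v)u_v$ removes $\chi$. So the quotient class is trivial.

**The count.** Every $(\epsilon,t)\in(\mathbb F_p^*)^2$ comes from an automorphism of $G$. Take $c\mapsto c^t$ and $v\mapsto\epsilon\,\tau_t(v)$, where $\tau_t$ is the Galois automorphism $\zeta\mapsto\zeta^t$ and $\epsilon$ is lifted to an integer.

By (2), the action on the two numbers is given by the endomorphism
$$(\epsilon,t)\mapsto(\epsilon t^3,\epsilon^2t)$$
of $(\mathbb F_p^*)^2$. Its kernel is $\{(t^2,t):t^5=1\}$.

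If $p\not\equiv1\pmod5$, this endomorphism is bijective. So there is exactly one orbit of nondegenerate classes, and it is rigid.

If $p\equiv1\pmod5$, every nondegenerate class is preserved by an automorphism with $t$ of order $5$. That automorphism acts on $Z$ by $t^{-1}\ne1$, so no class is rigid.

This proves Theorem B(2). ∎

## 7. The prime 2 and the growth rate

A nondegenerate pair whose group has a unique minimal normal subgroup, of order $2$, is automatically rigid.

**Proof of Theorem B(3) for $p=2$.** Let $b=a-1\ge2$, and let $\xi$ be a primitive $2^b$-th root of unity. Consider
$$B=\mathbb C\langle x,y\mid x^{2^b}=y^{2^b}=1,\ xy=\xi^2yx\rangle.$$
This is a twisted group algebra of $(\mathbb Z/2^b)^2$. Its centre has dimension $4$ and is generated by $x'=x^{2^{b-1}}$ and $y'=y^{2^{b-1}}$.

The formulas $\sigma(x)=y$ and $\sigma(y)=\xi x^{-1}$ define an automorphism with $\sigma^4=1$. It sends $(x',y')$ to $(y',-x')$, so it permutes the four simple factors transitively.

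By Lemma 2, the group $G=(\mathbb Z[i]/2^b)\rtimes\langle i\rangle$, of order $2^{2a}$, is of central type. The action of $\langle i\rangle$ is faithful because $b\ge2$. Hence the centre of $G$ is the kernel of $i-1$ on $\mathbb Z[i]/2^b$, which has order $2$. ∎

To obtain many rigid pairs, we embed an arbitrary group of central type in one.

**Lemma 3.** Let $(K,\kappa)$ be a nondegenerate pair of degree $\ell$. Suppose $K$ has a faithful representation $W$ of dimension $d\ge1$ over $\mathbb F_2$. Then there is a rigid pair of degree $2^{4d+1}\ell$, with $|Z|=2$, whose group contains $K$.

*Proof.* Let $b$ be the hyperbolic symmetric form on $W\oplus W^*$. On $U=(W\oplus W^*)^2$ define
$$f(u,v)=b(u_1,v_1)+b(u_1,v_2)+b(u_2,v_2),\qquad\eta(u,v)=f(u,v)+f(v,u).$$
Both forms are nondegenerate and $K$-invariant.

Let $B$ be the algebra generated by a central involution $z$ and two copies $\{x_u\}$, $\{y_v\}$ of the group $U$, subject to
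$$y_vx_u=(-1)^{f(u,v)}z^{\eta(u,v)}x_uy_v.$$
The commutation factor is bimultiplicative, so the monomials $z^ix_uy_v$ form a basis. Thus $B$ is a twisted group algebra of a $2$-group $E$, with centre $Z=\langle z\rangle$ and $E/Z=U\oplus U$.

Its two factors $z=1$ and $z=-1$ are simple, because their pairings are given by $f$ and by its transpose. The map $\sigma:x_u\leftrightarrow y_u$, $z\mapsto-z$ preserves the relations. By Lemma 2, $S=B\rtimes_\sigma C_2$ is a matrix algebra of degree $2|U|=2^{4d+1}$.

The group $K$ acts on $S$ through its action on $U$. It fixes the idempotent
$$e=\frac{1+z}{2|U|}\sum_ux_u.$$
Since $\dim Se=2|U|$, the left ideal $Se$ is the simple $S$-module. So the action of $K$ on $Se$ is a homomorphism $\rho:K\to S^\times$, and it satisfies $\rho(g)s\rho(g)^{-1}=g(s)$.

Let $s$ run over the homogeneous basis of $S$. The elements $s\rho(g)\otimes u_g$ then exhibit the matrix algebra $S\otimes\mathbb C^\kappa K$ as a twisted group algebra of
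$$G=E\rtimes(C_2\times K).$$

The group $C_2\times K$ acts faithfully on $E/Z$, so $C_G(E)=Z$. A normal subgroup meeting $E$ trivially centralizes $E$, and is therefore trivial. A normal subgroup meeting $E$ nontrivially contains $Z$. So $Z$ is the unique minimal normal subgroup. ∎

**Proof of Theorem B(4).** *Upper bound.* A class on a group of order $n^2$ is represented by a cocycle whose values are $n^2$-th roots of unity. A nondegenerate pair is thus determined by a solvable central extension of order $N=n^4$, together with a marked generator of the kernel.

Let $l\le\log_2N$ be the number of prime factors of $N$, counted with multiplicity. A solvable group of order $N$ has a power–conjugate presentation with $l$ generators and $l(l+1)/2$ relations. There are at most $l!$ choices for the relative orders and at most $N$ choices for each relation. So the number of pairs is at most
$$l!\,N^{1+l(l+1)/2}=\exp(O((\log n)^3)).$$

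*Lower bound.* We apply the Etingof–Gelaki construction [EG] to groups of class two, counted as in Higman [Hi].

Let $\varphi:\mathbb F_2^t\times\mathbb F_2^t\to\mathbb F_2^t$ be bilinear, with $\varphi(e_i,e_j)=0$ for $i\ge j$. There are $2^{t^2(t-1)/2}$ such maps. Let $Q_\varphi$ be the set $R=\mathbb F_2^t\times\mathbb F_2^t$ with the group law
$$(x,y)(x',y')=(x+x',\,y+y'+\varphi(x,x')).$$
By left multiplication, $Q_\varphi$ acts on $R$ simply transitively and by affine maps.

On $\mathbb C^R$, compose these permutations with multiplications by the characters $(-1)^\lambda$, for $\lambda\in R^*$. The resulting operators form a basis of $\operatorname{End}(\mathbb C^R)$ that is closed under products up to sign. So $K_\varphi=R^*\rtimes Q_\varphi$ is of central type, of degree $2^{2t}$. Its affine actions on $R$ and on $R^*$ together embed it in $GL_{4t+2}(\mathbb F_2)$.

Fix an odd $m$. For large $a$, put $t=\lfloor a/20\rfloor$ and write $a-1-2t=4d+j$ with $0\le j\le3$. The group
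$$K=K_\varphi\times C_m^2\times C_2^{2j}$$
is of central type, of degree $2^{2t+j}m$. It has a faithful representation over $\mathbb F_2$ in every dimension at least $4t+m^2+66$. Since $d\ge\frac92t-1$, it has one of dimension $d$ when $a$ is large.

Lemma 3 gives a rigid pair of degree $n=2^am$ whose group $G_\varphi$ contains $Q_\varphi$. The $2t$ elements $(e_i,0)$ and $(0,e_i)$ of $G_\varphi$ determine $\varphi$ through their commutator relations. So one isomorphism type of group arises from at most $(n^2)^{2t}$ maps $\varphi$. Hence
$$\log_2r_2(2^am)\ge\tfrac12t^2(t-1)-4t\log_2n=\frac{a^3}{16000}-O_m(a^2).\qquad∎$$

## 8. Diagonal algebras

### Blocks

We recall Dăscălescu's description [Da] of a grading $X$ of $k^n$. Let $e$ be a primitive idempotent of $X^1$. A nonzero homogeneous element of $ek^n$ is not nilpotent. So its degree has finite order, and some power of it lies in $k^*e$. It is therefore invertible in $ek^n$.

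Thus $ek^n$ is a commutative twisted group algebra. Hence $ek^n\cong kG$ for a finite abelian subgroup $G\le\Gamma_X$ whose order is invertible in $k$. We call the resulting groups $G_1,\dots,G_l$, listed with multiplicity, the *blocks* of $X$. Their orders sum to $n$.

Conversely, any such list gives a *free grading* of $k^n\cong\prod kG_j$ by $G_1*\dots*G_l$. Write $\hat X$ for the free grading on the blocks of $X$. There is a natural morphism $\hat X\to X$.

Decomposing $kG$ by the primitive idempotents of $k[G\cap\ker\mu]$ gives the following rule.

> **(S)** Under a morphism $\mu:X\to Y$, each block $G$ of $X$ splits into $|G\cap\ker\mu|$ blocks of $Y$, all equal to $\mu(G)$.

**Lemma 4.** Let $\gamma$ be coherent. Every letter of the reduced word $\gamma_{\hat X}$ is the involution of a block that is a cyclic $2$-group and is isomorphic to no other block.

*Proof.* Automorphisms of a block and exchanges of isomorphic blocks are automorphisms of $\hat X$. They act on reduced words letter by letter. So each letter lies in an unrepeated block $G$ and is fixed by $\operatorname{Aut}G$.

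Write $G=\prod_{i=1}^r\langle g_i\rangle$, with orders $d_1\mid\dots\mid d_r$. For $i<r$, consider the automorphism that sends $g_i$ to $g_ig_r^{d_r/d_i}$ and fixes the other generators. An element fixed by all of these lies in $\langle g_r\rangle$. If it is also fixed by inversion, it has order at most $2$. So all letters from $G$ equal one involution $z$.

Suppose $G$ is not a cyclic $2$-group. Choose a subgroup $N\le G$ of prime order with $z\notin N$. Let $Y$ be the quotient of $\hat X$ obtained by replacing the free factor $G$ with $G/N$. The image $\gamma_Y$ of $\gamma_{\hat X}$ is still a reduced word, and it contains the letter $zN$.

By (S), however, $G/N$ is a repeated block of $Y$. So $\gamma_{\hat Y}$ has no letter from its copies. Hence $\gamma_Y$ lies in the free product of the other factors, a contradiction. ∎

In characteristic $2$ all blocks have odd order, so $\pi_1(k^n)=1$. From now on assume $\operatorname{char}k\ne2$.

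### Reduction to one word

Let $W$ be the free product of groups $\langle z_a\rangle$ of order $2$, for $a\ge1$. Let $\rho_a$ be the retraction of $W$ that kills $z_a$. For a finite set $S$ of positive integers, put
$$W_S=\langle z_a:a\in S\rangle,\qquad\|S\|=\sum_{a\in S}2^a.$$
Define $T$ by $\|T\|=2\lfloor n/2\rfloor$, so that $|T|=s$. Write $T_{>b}=\{a\in T:a>b\}$.

**Proposition 5.** The group $\pi_1(k^n)$ is isomorphic to
$$D=\{w\in W_T:\ \rho_b(w)\in W_{T_{>b}}\text{ for all }b\in T\}.$$

*Proof.* Let $S(X)$ be the set of $a\ge1$ such that exactly one block of $X$ is isomorphic to $C_{2^a}$. Define $\iota_X:W\to\Gamma_X$ by sending $z_a$ to the involution of that block if $a\in S(X)$, and to $1$ otherwise.

For $\|S\|\le n$, let $X_S$ be the free grading with one block $C_{2^a}$ for each $a\in S$ and all other blocks trivial. We regard $W_S$ as a subgroup of its grading group.

*A coherent family $\gamma$ is determined by an element of $D$.* Put $w_S=\gamma_{X_S}$. By Lemma 4, $w_S\in W_S$. Killing the blocks not indexed by $S(X)$ gives a morphism $\hat X\to X_{S(X)}$. Together with Lemma 4, this shows that
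$$\gamma_X=\iota_X(w_{S(X)}).\tag{4}$$

For $a\in S$, killing one block gives $\rho_a(w_S)=w_{S\setminus\{a\}}$. Moreover,
$$w_S=w_{S\setminus\{a\}}\quad\text{if }a\in S\text{ and }\|S\|+2^a\le n.\tag{5}$$
To see this, apply (4) to the free grading with a second block $C_{2^a}$, and then kill that extra block.

Let $S\ne T$ with $\|S\|\le n$, and let $b$ be the largest element of the symmetric difference of $S$ and $T$. Since $\|S\|\le\|T\|$, we have $b\in T$. Remove from $S$ its elements below $b$, in increasing order. If the current set $S'$ has least element $a<b$, then
$$\|S'\|+2^a\le\|T_{>b}\|+2^b\le n.$$
So (5) applies at every step, and $w_S=w_{T_{>b}}$.

The element $w_{T_{>b}}$ is the image of $w_T$ under a retraction. Thus $w_T$ determines $\gamma$. Taking $S=T\setminus\{b\}$ shows that $w_T\in D$.

*Every $w\in D$ occurs.* Put $\gamma_X=\iota_X(w)$, so that $\gamma_{X_T}=w$. Let $\mu:X\to Y$ be a morphism. We must show that $\mu\iota_X(w)=\iota_Y(w)$.

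Let $b$ be the largest element of $T$ with $\mu\iota_X(z_b)=1$, and put $b=0$ if there is none. For each $a\in T_{>b}$, the grading $X$ has a block $C_{2^a}$ on which $\mu$ is injective. The remaining blocks of $X$ have total order
$$n-\|T_{>b}\|<2^{b+1}.$$
So by (S), $Y$ has exactly one block $C_{2^a}$ for each $a\in T_{>b}$. Hence $\iota_Y$ agrees with $\mu\iota_X$ on $W_{T_{>b}}$. If $b=0$, we are done.

Let $b>0$, and suppose that $Y$ has a block $C_{2^b}$. It comes from a remaining block $G$ of $X$, and
$$|G\cap\ker\mu|\cdot2^b=|G|<2^{b+1}.$$
So $G\cong C_{2^b}$ and $\mu$ is injective on $G$. There is no room for a second such block in $X$. Hence $\mu\iota_X(z_b)\ne1$, contradicting the choice of $b$.

Therefore $\iota_Y$ and $\mu\iota_X$ both kill $z_b$. Each takes the same value at $w$ as at $\rho_b(w)$. This element lies in $W_{T_{>b}}$, where the two maps agree. ∎

### Proof of Theorem C

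Rename the generators of $W_T$ as $x_1,\dots,x_s$, in decreasing order of their indices in $T$. Let $\rho_i$ now denote the retraction killing $x_i$. Then
$$D=\{w:\ \rho_i(w)\in\langle x_1,\dots,x_{i-1}\rangle\text{ for }1\le i\le s\}.$$
For $s=0$ this is trivial, and for $s=1$ it is $C_2$. For $s=2$ it is
$$\ker\rho_1=\langle x_1\rangle*\langle x_2x_1x_2\rangle.$$

Let $s\ge3$. Form the coset graph with vertices $Du$, for $u\in W_T$. Join $Du$ and $Dux_i$ by an edge labelled $i$ when they are distinct. Place a *mark* $i$ at $Du$ when they are equal. By the Kurosh subgroup theorem in its Bass–Serre form [Se, Ch. I, §5], $D$ is the free product of the fundamental group of this graph with one $C_2$ for each mark.

*There are infinitely many marks.* The iterated commutator of $x_2,\dots,x_s$ has infinite order and is killed by $\rho_2,\dots,\rho_s$. For each of its powers $u$ we have $ux_1u^{-1}\in D$, so $Du$ is marked. These cosets are distinct, because $D\le\ker\rho_1$ and $\rho_1(u)=u$.

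*The graph has infinite rank.* Define the height of $Du$ as the least word length in $\langle x_1\rangle\rho_2(u)$. This is well defined because $\rho_2(D)\le\langle x_1\rangle$. It changes by at most $1$ along an edge. It is unbounded, as the elements $u=(x_3x_1)^j$ show.

If $ux_iu^{-1}\in D$, applying $\rho_1$ gives $i=1$. Applying $\rho_2$ then shows that $\rho_2(u)$ centralizes $x_1$, so $\rho_2(u)\in\langle x_1\rangle$. Thus all marked vertices have height $0$.

The iterated commutator of $x_1,\dots,x_s$ is nontrivial and is killed by every $\rho_i$, so all its conjugates lie in $D$. Read its reduced word from a vertex whose height exceeds the length of that word. This traces a closed path of positive length without backtracking. The graph therefore contains infinitely many disjoint cycles.

Since the graph is countable, $D\cong F_\infty*C_2*C_2*\cdots$. ∎

## References

[BGM] N. Ben David, Y. Ginosar, E. Meir, *Isotropy in group cohomology*, Bull. London Math. Soc. 46 (2014); arXiv:1309.2438.

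[BZ] Yu. Bahturin, M. Zaicev, *Group gradings on matrix algebras*, Canad. Math. Bull. 45 (2002), 499–508.

[CRS1] C. Cibils, M. J. Redondo, A. Solotar, *Connected gradings and the fundamental group*, Algebra Number Theory 4 (2010), no. 5; arXiv:0906.3069.

[CRS2] C. Cibils, M. J. Redondo, A. Solotar, *The intrinsic fundamental group of a linear category*, arXiv:0706.2491.

[CRS3] C. Cibils, M. J. Redondo, A. Solotar, *On universal gradings, versal gradings and Schurian generated categories*, J. Noncommut. Geom. 8 (2014), 1101–1122. Numbering as in arXiv:1210.4098.

[Da] S. Dăscălescu, *Group gradings on diagonal algebras*, Arch. Math. 91 (2008), 212–217.

[DJ] F. DeMeyer, G. Janusz, *Finite groups with an irreducible representation of large degree*, Math. Z. 108 (1969), 145–153.

[EG] P. Etingof, S. Gelaki, *A method of construction of finite-dimensional triangular semisimple Hopf algebras*, Math. Res. Lett. 5 (1998), 551–561.

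[EK] A. Elduque, M. Kochetov, *Gradings on Simple Lie Algebras*, Math. Surveys Monogr. 189, Amer. Math. Soc., 2013.

[GS1] Y. Ginosar, O. Schnabel, *Groups of central type, maximal connected gradings and intrinsic fundamental groups of complex semisimple algebras*, Trans. Amer. Math. Soc. 371 (2019); arXiv:1602.06694.

[GS2] Y. Ginosar, O. Schnabel, *Quotient gradings and the intrinsic fundamental group*, arXiv:2209.02487.

[Hi] G. Higman, *Enumerating p-groups. I*, Proc. London Math. Soc. (3) 10 (1960), 24–30.

[HI] R. Howlett, I. M. Isaacs, *On groups of central type*, Math. Z. 179 (1982), 555–569.

[PP] P. P. Pálfy, L. Pyber, *Small groups of automorphisms*, Bull. London Math. Soc. 30 (1998), 386–390.

[Sch] O. Schnabel, *Simple twisted group algebras of dimension $p^4$ and their semi-centers*, arXiv:1412.2490.

[Se] J.-P. Serre, *Trees*, Springer, 1980.
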